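\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[left=2cm, right=2cm, top=2.5cm, bottom=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}
\title{The limit laws of cluster sizes for percolation on arbitrary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Bernoulli bond-percolation on an arbitrary sequence of finite rooted trees, with arbitrary parameters, and rank the sizes of the clusters that do not contain the root. We determine all the limit laws of this sequence, after rescaling, in the space of sequences that tend to zero. They are exactly the superpositions of a Poisson process and an independent fragmentation of a weighted real forest. We also find the joint limit with the fluctuations of the root cluster, and we give necessary and sufficient conditions for the limit to be Poisson. An application to random split trees answers a question of Berzunza and Holmgren.
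\end{abstract}

\section{Introduction}

We study the largest clusters of Bernoulli bond-percolation on large trees, without any assumption on the shape of the trees or on the percolation parameter. Let $T_n$ be a finite rooted tree, and keep each of its edges with probability $p_n\in(0,1)$, independently. We write $G_n$ for the size of the cluster of the root, and $C_1^{(n)}\ge C_2^{(n)}\ge\cdots$ for the sizes of the other clusters.

Bertoin \cite{Be1} gave a criterion, valid for general trees, for the root cluster to be giant. The scaling limits of the other clusters have been obtained one family of trees at a time, and three kinds of behaviour have appeared. On Cayley trees, with $1-p_n$ of order $n^{-1/2}$, the limit comes from cutting the continuum random tree at random points \cite{Pitman,AP}. On recursive and preferential attachment trees with a fixed parameter, the clusters grow like a power of $n$ and the limits are martingale limits \cite{BB,DHW}. When $1-p_n\sim c/\ln n$, the next largest clusters have order $n/\ln n$ and converge to a Poisson process with intensity proportional to $x^{-2}\dd x$. This is due to Bertoin \cite{Be3} for recursive trees (see also \cite{Baur}), to Bertoin and Uribe Bravo \cite{BU} for preferential attachment trees, and to Berzunza and Holmgren \cite{BH} for random split trees. The last paper also finds other Poisson limits for lattice split trees and for regular trees.

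A parallel line of work concerns the fluctuations of the giant cluster. For $1-p_n\sim c/\ln n$, an asymmetric Cauchy law was found by Schweinsberg \cite{Schw} and Bertoin \cite{Be2} for recursive trees, by Berzunza \cite{Ber} for $b$-ary increasing trees and preferential attachment trees, and by Berzunza, Cai and Holmgren \cite{BCH} for split trees. These proofs, like those above, use the particular way in which the tree is generated.

It is natural to ask which limits can occur on a general tree, which trees have a Poisson limit, and how the next largest clusters determine the fluctuations of the giant. The purpose of this work is to answer these three questions. Theorem \ref{T1} says that every limit is made of a Poisson process and of the fragments of a weighted real forest. Theorem \ref{T2} says that the root cluster fluctuates by the compensated loss of these same clusters, plus an independent Gaussian variable. Theorem \ref{T3} characterizes the Poisson case, and Theorem \ref{T4} applies this to split trees. Two things are outside our scope: graphs with cycles, and regimes in which the ranked limit does not tend to zero, as when all the largest clusters have the same size to first order.

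Our approach describes percolation by one deterministic function, the expected size $m(u)$ of the cluster below a point $u$. A general tree need not satisfy any moment bound, and its large clusters could a priori come from rare events in remote places. The main step, Proposition \ref{P1}, shows that tightness alone excludes this and forces uniform moment bounds away from the root. Its proof uses Reimer's inequality \cite{Reimer} and the stopping argument of Hoffmann-J{\o}rgensen \cite{HJ}. We also borrow the description of a real tree by its lines from Aldous \cite{Aldous}, and the idea of splitting the root cluster at a well chosen level from \cite{Janson,BCH}.

We first describe the limit objects and recall the definition of split trees. The results are stated in Section \ref{secmain}.

\subsection{Weighted trees and real forests}

Let $T$ be a finite tree with root $o$, in which each vertex has a non-negative mass. The size of a cluster is its total mass. Normalizing factors are absorbed in the masses, so that the basic example gives the same mass $1/a_n$ to every vertex of $T_n$.

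We regard each edge as a segment of length $-\ln p$. We write $d$ for the distance, $\ell$ for the length measure, $|u|=d(o,u)$ for the depth of a point $u$, and $u\preceq v$ when $u$ lies on the path from $o$ to $v$. Let $\xi$ be a Poisson process on $T$ with intensity $\ell$, whose atoms we call \emph{cuts}. Removing the edges that contain a cut is percolation with parameter $p$. We write $u\lr v$ if there is no cut strictly between $u$ and $v$, and we set
\[
D(u):=\text{total mass of the vertices } v\succeq u \text{ with } u\lr v, \qquad m(u):=\EE[D(u)].
\]
The root cluster has size $D(o)$, and the non-zero sizes of the other clusters are the non-zero values of $D$ at the cuts. Since $\PP(u\lr v)=e^{-d(u,v)}$, every finite set $\mathcal A$ of pairwise incomparable descendants of $u$ satisfies
\begin{equation}\label{super}
m(u)\ge\sum_{v\in \mathcal A}e^{-d(u,v)}m(v).
\end{equation}
Moreover, $D$ can be recovered from $m$:
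\begin{equation}\label{rep}
D(u)=m(u)+\int_{v\succ u}\one_{\{u\lr v\}}\,m(v)\,(\ell-\xi)(\dd v).
\end{equation}
By linearity it suffices to check this for a unit mass at distance $h$ below $u$. If the first cut on the way is at distance $\tau$, the right-hand side is $e^{-h}+\int_0^{\tau\wedge h}e^{t-h}\dd t-e^{\tau-h}\one_{\{\tau<h\}}=\one_{\{\tau\ge h\}}$. The integrand in (\ref{rep}) is predictable when the cuts are revealed in order of depth. Hence the part of the integral over a deterministic set $B$ is centred, with variance
\begin{equation}\label{iso}
\int_{v\succ u,\ v\in B}e^{-d(u,v)}m(v)^2\,\ell(\dd v).
\end{equation}

Formula (\ref{rep}) also makes sense on infinite trees. Take at most countably many intervals $[0,h_i)$ with $h_i\in(0,\infty]$, called \emph{lines}. Each line is either left free, or glued isometrically, from some point onwards, to the final part of an earlier line. We call the result a \emph{real forest}. Moving along a line leads towards the root, and the point $t$ of line $i$ has depth $h_i-t\in(0,\infty]$. The notation $d,\ell,\preceq,\xi,\lr$ is as above, and $o\lr u$ means that there is no cut above $u$.

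\begin{definition}
A \emph{weighted forest} is a real forest $F$ with a function $m:F\to[0,\infty)$ such that (\ref{super}) holds, the integral (\ref{iso}) with $B=F$ is finite for every $u$, and the variables $M(u)$ defined by the right-hand side of (\ref{rep}) satisfy, for all $r,x>0$,
\begin{equation}\label{adm}
\int_F\PP(M(u)\ge x)\,\ell(\dd u)<\infty,\qquad \int_{|u|\ge r}\EE[(M(u)-x)_+]\,\ell(\dd u)<\infty .
\end{equation}
Its \emph{fragments} are the values of (a jointly measurable version of) $M$ at the cuts.
\end{definition}

We will see in Section \ref{secconv} that $M(u)\ge0$. If $m(u)=\int_{v\succeq u}e^{-d(u,v)}\nu(\dd v)$ for a finite measure $\nu$ on a compact real tree, then the fragments are the $\nu$-masses of the components, as in \cite{AP}. The function $m$ may also describe mass located at infinity. Then $M(u)$ is the limit of a percolation martingale of the kind used by Lyons \cite{Lyons}.

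\subsection{Random split trees}

Split trees were introduced by Devroye \cite{Dev}. They include binary search trees, $m$-ary search trees, quad trees and tries. Fix integers $b\ge2$, $s\ge1$, $0\le s_0\le s$ and $0\le bs_1\le s+1-s_0$, and a random probability vector $(V_1,\dots,V_b)$ with identically distributed coordinates. The root receives $n$ balls. A vertex $v$ that receives $n_v\le s$ balls is a leaf. Otherwise it keeps $s_0$ balls, gives $s_1$ to each of its $b$ children, and distributes the others among them multinomially, using its own independent copy of the vector. Vertices that receive no ball are deleted.

We assume that $0<V_1<1$ almost surely and that $\ln V_1$ is non-lattice, and we put $\mu:=b\EE[-V_1\ln V_1]$. By Holmgren \cite[Theorem 1.1]{Holm}, the number $N^{(n)}$ of vertices satisfies, for some $\alpha>0$,
\begin{equation}\label{holm}
\EE[N^{(n)}]=\alpha n+o(n),\qquad \Var(N^{(n)})=o(n^2).
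\end{equation}

\subsection{Main results}\label{secmain}

Let $\mathcal S$ be the space of non-increasing sequences that tend to $0$, with the supremum norm, and let $\mathbf C_n=(C_1^{(n)},C_2^{(n)},\dots)\in\mathcal S$, completed by zeros. Convergence in distribution in $\mathcal S$ amounts to convergence of the finite-dimensional marginals to a sequence that tends to $0$. We identify a point process on $(0,\infty)$ with the ranked sequence of its atoms. An \emph{intensity} is a measure $\Lambda$ on $(0,\infty)$ with $\Lambda([x,\infty))<\infty$ for all $x>0$.

\begin{theorem}\label{T1}
Let the trees $T_n$, their masses and the parameters $p_n$ be arbitrary, and suppose that $(\mathbf C_n)$ is tight in $\mathcal S$. Then every subsequence has a further subsequence along which
\[
\mathbf C_n\xrightarrow{\,d\,}\Pi\cup\{\text{fragments of }(F,m)\},
\]
where $(F,m)$ is a weighted forest and $\Pi$ is an independent Poisson process with some intensity $\Lambda$.

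Conversely, each such law is the limit of $\mathbf C_n$ for some $p_n\to1$ and some trees $T_n$ whose vertices have equal masses.
\end{theorem}

The Poisson atoms come from cuts at vanishing depth, and the fragments from all other cuts. By (\ref{super}) we have $\ell\{|u|<r,\ m(u)\ge x\}\le re^rm(o)/x$. It will follow that $\Lambda=0$ if $\EE[G_n]$ is bounded, so that the Poisson part needs a root cluster much larger than the others.

We turn to the root cluster. Define
\[
s_n^2:=\int_{T_n}e^{-|u|}(m(u)\wedge1)^2\,\ell(\dd u),\qquad b_n:=\EE[G_n]+\int_{T_n}(m(u)-1)_+\,\ell(\dd u).
\]
Let $\mathcal N$ be a standard Gaussian variable, independent of everything else. For a Poisson process $\Pi$ whose intensity satisfies $\int(x\wedge1)^2\Lambda(\dd x)<\infty$, let
\[
I(\Pi):=\lim_{\eta\downarrow0}\int_{x>\eta}\big((x\wedge1)\Lambda(\dd x)-x\,\Pi(\dd x)\big).
\]

\begin{theorem}\label{T2}
Suppose that $(\mathbf C_n)$ is tight in $\mathcal S$.
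\begin{itemize}
\item[(i)] If $s_n\to\infty$, then $(G_n-b_n)/s_n\xrightarrow{\,d\,}\mathcal N$.
\item[(ii)] If $(s_n)$ is bounded, then the subsequence in Theorem \ref{T1} can be chosen so that, jointly with the convergence stated there,
\[
G_n-b_n\xrightarrow{\,d\,}\sigma\mathcal N+I(\Pi)+Y,\qquad Y:=\int_F\Big(\one_{\{o\lr u\}}m(u)(\ell-\xi)(\dd u)-(m(u)-1)_+\ell(\dd u)\Big),
\]
where $\sigma^2=\lim s_n^2-\int(x\wedge1)^2\Lambda(\dd x)-\int_Fe^{-|u|}(m\wedge1)^2\dd\ell$.
\end{itemize}
\end{theorem}

Thus the root cluster either fluctuates on the scale of the next largest clusters, or is asymptotically Gaussian. When $F$ is empty, the next largest clusters are exactly the jumps in the L\'evy--It\^o decomposition of its fluctuations. The next result tells when this happens.

\begin{theorem}\label{T3}
Let $\Lambda$ be an intensity. Then $\mathbf C_n$ converges in distribution to a Poisson process $\Pi$ with intensity $\Lambda$ if and only if $(\mathbf C_n)$ is tight and
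\begin{itemize}
\item[(a)] $\sup\{m(u):u\in T_n,\ |u|\ge r\}\to0$ for every $r>0$;
\item[(b)] $\ell\{u\in T_n:m(u)\ge x\}\to\Lambda([x,\infty))$ for every $x>0$ with $\Lambda(\{x\})=0$.
\end{itemize}
Tightness follows from (b) if the graph height of $T_n$ is $O(1/|\ln p_n|)$. If the equivalent conditions above hold and $s_n^2\to\sigma^2+\int(x\wedge1)^2\Lambda(\dd x)<\infty$, then $(G_n-b_n,\mathbf C_n)\xrightarrow{\,d\,}(\sigma\mathcal N+I(\Pi),\Pi)$.
\end{theorem}

In particular, for all trees of height $O(\ln n)$ and $1-p_n\sim c/\ln n$, the question is decided by the deterministic conditions (a) and (b). Random trees are handled by conditioning on the tree.

\begin{theorem}\label{T4}
Let $T_n$ be a split tree with $n$ balls, and let $1-p_n\sim c/\ln n$ with $c>0$. Give each vertex mass $(\ln n)/n$, and compute $b_n$ conditionally on $T_n$. Then $G_n/\ln n\to\alpha e^{-c/\mu}$ in probability and
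\[
(G_n-b_n,\mathbf C_n)\xrightarrow{\,d\,}(I(\Pi),\Pi),
\]
where $\Pi$ is a Poisson process with intensity $c\alpha\mu^{-1}e^{-c/\mu}x^{-2}\dd x$. If instead each ball has mass $(\ln n)/n$, the same holds with $1$ in place of $\alpha$.
\end{theorem}

For vertices, the convergence of $\mathbf C_n$ was proved in \cite[Theorem 2]{BH} under the additional hypothesis $\EE[N^{(n)}]=\alpha n+O(n/\ln^{1+\varepsilon}n)$, and it was asked there whether this hypothesis can be removed. Theorem \ref{T4} shows that it can. The fluctuations of $G_n$ alone were found in \cite{BCH}, with an explicit deterministic centring and, for vertices, under the same additional hypothesis.

The paper is organized as follows. We prove Theorem \ref{T1} in Section \ref{sec2} and Theorem \ref{T2} in Section \ref{sec3}. Both proofs rest on Proposition \ref{P1}, which is established in Section \ref{sec4}. Sections \ref{sec5} and \ref{sec6} contain the proofs of Theorems \ref{T3} and \ref{T4}. We usually omit the index $n$ from $m$, $D$ and $\ell$.

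\section{Proof of Theorem \ref{T1}}\label{sec2}

We treat the cuts close to the root and those far from the root separately, and then prove the converse. By the Mecke formula, the expected number of cuts $u$ with a given property of $(u,D(u))$ is the $\ell$-integral of the probability of that property. In particular,
\[
\lambda_n(x):=\int_{T_n}\PP(D(u)\ge x)\,\ell(\dd u)=\EE\big[\#\{i:C_i^{(n)}\ge x\}\big].
\]
The following estimates are proved in Section \ref{sec4}.

\begin{proposition}\label{P1}
Suppose that $(\mathbf C_n)$ is tight. Then $\lambda(x):=\sup_n\lambda_n(x)$ is finite for $x>0$ and tends to $0$ as $x\to\infty$. Moreover, the following hold uniformly in $n$.
\begin{itemize}
\item[(i)] For $r,x>0$ there is $K(r,x)<\infty$, tending to $0$ as $x\to\infty$, such that
\[
\int_{|u|\ge r}\EE[(D(u)-x)_+^2]\,\ell(\dd u)\le K(r,x),\qquad \sum_{|v|=t}\EE[(D(v)-x)_+^2]\le K(r,x)\quad\text{for all }t\ge r.
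\]
In particular $\EE[D(u)^2]\le A_r^2$, and so $m(u)\le A_r$, whenever $|u|\ge r$, for some constant $A_r$.
\item[(ii)] For $r,x>0$, as $\eta\to0$,
\[
\int_{m(u)<\eta}\PP(D(u)\ge x)\,\ell(\dd u)\to0,\qquad \sum_{|v|=r,\ m(v)<\eta}\EE[(D(v)-x)_+^2]\to0 .
\]
\item[(iii)] There is a function $\delta$ with $\delta(\eta)\to0$ as $\eta\to0$ such that, for all $u$,
\[
\int_{v\succ u,\ m(v)<\eta}e^{-d(u,v)}m(v)^2\,\ell(\dd v)\le\delta(\eta)(1+m(u)).
\]
\item[(iv)] $\ell\{m\ge x\}$ is bounded for each $x>0$, and tends to $0$ as $x\to\infty$.
\end{itemize}
\end{proposition}

\subsection{Clusters close to the root}

Close to the root, a cluster has essentially its expected size.

\begin{lemma}\label{L1}
For every $x>0$,
\[
\lim_{r\to0}\limsup_{n\to\infty}\int_{|u|<r}\PP(|D(u)-m(u)|>x)\,\ell(\dd u)=0.
\]
\end{lemma}

\begin{proof}
By parts (ii) and (iv) of Proposition \ref{P1}, the points with $m(u)<\eta$ or $m(u)>A$ contribute arbitrarily little if $\eta<x$ is small and $A$ is large. Let $B$ be the set of the remaining points of depth less than $r\le1$. Every descendant $v$ of a point $u\in B$ has $m(v)\le A':=\max(eA,A_1)$. This follows from (\ref{super}) if $d(u,v)\le1$, and from part (i) otherwise. Split the variance (\ref{iso}) according to whether $m(v)<\eta'$. The ancestors of any $v$ that lie in $B$ have total length at most $r$, so part (iii) gives
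\[
\int_B\Var(D(u))\,\ell(\dd u)\le\delta(\eta')(1+A)\,\ell\{m\ge\eta\}+rA'^2\,\ell\{m\ge\eta'\}.
\]
Let $r\to0$ and then $\eta'\to0$, and apply Chebyshev's inequality.
\end{proof}

Let $\Lambda_{n,r}$ be the image under $m$ of the restriction of $\ell$ to $\{|u|<r,\ m(u)>0\}$. The values of $m$ at the cuts of this set form a Poisson process $\Pi_{n,r}$ with intensity $\Lambda_{n,r}$. By Proposition \ref{P1}(iv) we may pass to a subsequence along which, for all $r$ in a countable set accumulating at $0$, the tails of $\Lambda_{n,r}$ converge to those of an intensity $\Lambda_r$ at its continuity points. As $r\downarrow0$, the measures $\Lambda_r$ decrease to an intensity $\Lambda$. We couple the corresponding Poisson processes so that $\Pi_r\downarrow\Pi$.

\subsection{Clusters far from the root}\label{secfar}

Let $H_k^n:=\{u\in T_n:|u|\ge1/k,\ m(u)\ge1/k\}$. These sets have bounded length. They also have a bounded number of branches, in the following sense.

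\begin{lemma}\label{L2}
For each $k$, one can mark a number of points of $H_k^n$, bounded in $n$, so that every point of $H_k^n$ is an ancestor of some mark and is at distance less than $1$ from it.
\end{lemma}

\begin{proof}
Repeatedly mark a deepest point of $H_k^n$ that does not yet have the required property. Two comparable marks are then at distance at least $1$. Consider the segments of length $1/(2k)$ going upwards from the marks. By (\ref{super}) they lie in $\{m\ge1/(ek)\}$. If a point $u$ belongs to $j$ of them, the corresponding marks are incomparable, so $j/(ek)\le m(u)\le A_{1/(2k)}$. Hence the number of marks is at most $2k\cdot ekA_{1/(2k)}\cdot\ell\{m\ge1/(ek)\}$.
\end{proof}

We now construct $(F,m)$. Along a subsequence, the number of marks is eventually constant for each $k$. List the marks for $k=1,2,\dots$ in one sequence $x_1^n,x_2^n,\dots$, and let $x_i^n(t)$ be the ancestor of $x_i^n$ at distance $t$. The function $t\mapsto e^tm(x_i^n(t))$ is non-decreasing by (\ref{super}), and it is bounded as long as $t$ is bounded and the depth stays away from $0$. By Helly's theorem and a diagonal argument, we may assume that for all $i$ and $j$:
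\begin{itemize}
\item $|x_i^n|$ converges to some $h_i\in(0,\infty]$;
\item the distance from $x_i^n$ to the last common ancestor of $x_i^n$ and $x_j^n$ converges to some $t_{ij}\in[0,\infty]$;
\item $t\mapsto m(x_i^n(t))$ converges to a right-continuous function on $[0,h_i)$, at its continuity points.
\end{itemize}
Take lines $[0,h_i)$. Whenever $t_{ij}<h_i$ and $t_{ji}<\infty$, glue line $i$ from $t_{ij}$ onwards to line $j$ from $t_{ji}$ onwards. This gives a real forest $F$. The limit functions define $m$ on $F$, and (\ref{super}) passes to the limit.

Choose $R_j\uparrow\infty$ larger than $1$ and than all finite $t_{ii'}$ with $i,i'\le j$. Let $F_j\subset F$ consist of the points of the first $j$ lines with parameter $t\le R_j$ and depth at least $1/j$. Define $F_j^n\subset T_n$ in the same way from the $x_i^n(t)$. The sets $F_j$ are compact and increase to $F$, and each contains the segment between any two of its comparable points. For every $k$ we have $H_k^n\subset F_j^n$ for large $j$ and $n$.

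\begin{lemma}\label{L3}
The pair $(F,m)$ is a weighted forest. For each $r>0$, the point process of the values of $D$ at the cuts of depth at least $r$ converges in distribution, in $\mathcal S$, to the corresponding point process of the values of $M$.
\end{lemma}

\begin{proof}
The integrals (\ref{iso}) are finite on $F$ by Fatou's lemma and Proposition \ref{P1}(i), so $M$ is well defined. Let $D_j(u)$ and $M_j(u)$ be given by the right-hand side of (\ref{rep}), with the integral restricted to $F_j^n$ and to $F_j$ respectively. Then $M_j(u)\to M(u)$ in $L^2$ as $j\to\infty$.

Fix $j$. The set $F_j^n$ is a union of boundedly many segments whose lengths converge to those in $F_j$, and on which $m$ converges boundedly almost everywhere. Distinct components of $F_j$ correspond to parts of $T_n$ which are either incomparable, up to a vanishing length, or at a distance tending to infinity. We can therefore couple the cuts so that, in probability, those in $F_j^n$ converge to those in $F_j$, and $D_j$ converges to $M_j$ at these cuts and at almost every fixed point.

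Next, let $u\in F_i^n$ and $k\ge i$, and take $j\ge i$ with $H_k^n\subset F_j^n$. Every descendant of $u$ outside $F_j^n$ has $m<1/k$. By (\ref{iso}) and Proposition \ref{P1}(iii),
\begin{equation}\label{err}
\EE[(D(u)-D_j(u))^2]\le\delta(1/k)(1+A_{1/i}).
\end{equation}
Letting $n\to\infty$, then $j\to\infty$ and then $k\to\infty$, we see that $D$ converges in distribution to $M$ at almost every point. The same holds jointly at the cuts in $F_i^n$, since this set has bounded length. Now (\ref{adm}) follows from Fatou's lemma, the finiteness of $\lambda$ and Proposition \ref{P1}(i).

Finally, given $\eta>0$ and for $i$ large, all points outside $F_i^n$ of depth at least $r$ have $m<\eta$. By Proposition \ref{P1}(ii), the probability that a cut at such a point has $D\ge x$ tends to $0$ as $i\to\infty$, uniformly in large $n$. The same holds for the cuts in $F\setminus F_i$, by (\ref{adm}).
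\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{T1}]
In $\mathbf C_n$, replace $D(u)$ by $m(u)$ for every cut $u$ with $|u|<r$, and call the result $\mathbf C_n^r$. Ranking is a contraction for the supremum norm, so Lemma \ref{L1} gives $\lim_{r\to0}\limsup_n\PP(\|\mathbf C_n-\mathbf C_n^r\|>x)=0$ for all $x>0$. Now $\mathbf C_n^r$ is the union of $\Pi_{n,r}$ and the point process of Lemma \ref{L3}. These are independent, because the latter depends only on the cuts of depth at least $r$. Hence $\mathbf C_n^r$ converges to the union of $\Pi_r$ and the fragments of $F$ whose cut has depth at least $r$. As $r\to0$, this union converges almost surely to the one in the theorem. We conclude by \cite[Theorem 3.2]{Bill}.
\end{proof}

\subsection{The converse}\label{secconv}

\begin{proof}[Proof of the second part of Theorem \ref{T1}]
Let $\mathcal L$ be the set of laws that can be obtained as in the statement. It is closed under weak convergence, by a diagonal argument.

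It contains the law associated with any finite tree with arbitrary edge lengths and masses. Indeed, take $p_n=e^{-1/n}$, replace an edge of length $h$ by a path of $\lceil nh\rceil$ edges, attach $\lfloor n^2w\rfloor$ leaves to a vertex of mass $w$, and give all vertices mass $n^{-2}$. Two finite trees can be glued at their roots, which superposes their clusters independently. It therefore suffices to approximate $\Pi$ and the fragments separately by finite trees. For $\Pi$, approximate $\Lambda$ by finite sums $\sum_i\varepsilon_i\delta_{x_i}$ with all $\varepsilon_i$ small, and take a star whose $i$-th edge has length $\varepsilon_i$ and ends at a mass $x_i$.

Let $(F,m)$ be a weighted forest, and define $F_j$ and $M_j$ as in Section \ref{secfar}. Fix $r>0$, and take a finite subset of $F_j\cap\{|u|\ge r\}$ which contains its branch points and end points. Give each point $u$ of this subset the mass $m(u)-\sum_ve^{-d(u,v)}m(v)$, where $v$ runs over the points of the subset immediately below $u$. These masses are non-negative by (\ref{super}). Identifying the top points with the root, we obtain a finite tree. As the mesh tends to $0$, its function $\EE[D]$ converges to $m$ boundedly and almost everywhere. By (\ref{rep}), its clusters converge to the values of $M_j$ at the cuts in $F_j\cap\{|u|\ge r\}$. The same argument shows that $M_j\ge0$, and hence that $M\ge0$.

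For $u\in F_j$, the variable $M_j(u)$ is the conditional expectation of $M(u)$ given the cuts in $F_j$. By Jensen's inequality, $\PP(M_j(u)\ge2x)\le\EE[(M(u)-x)_+]/x$. Set $M_j=0$ outside $F_j$. Then (\ref{adm}) and dominated convergence give
\[
\int_{|u|\ge r}\PP(|M_j(u)-M(u)|>2x)\,\ell(\dd u)\to0\qquad\text{as } j\to\infty .
\]
So the fragments whose cut has depth at least $r$ are a limit of finite trees. It remains to let $r\to0$.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{sec3}

Put $Z_n:=G_n-b_n$. We compare $Z_n$ with
\[
Z_n^r:=P_n^r+\sum_{|v|=r}(D(v)-m(v))-\int_{|u|\ge r}(m-1)_+\dd\ell,\qquad P_n^r:=\int_{|u|<r}\big((m\wedge1)\,\dd\ell-m\,\dd\xi\big).
\]
The Poisson integral $P_n^r$ and the terms of the sum are independent.

\begin{lemma}\label{L4}
For every $x>0$, we have $\lim_{r\to0}\limsup_{n\to\infty}\PP\big(|Z_n-Z_n^r|>x(1+s_n)\big)=0$.
\end{lemma}

\begin{proof}
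By (\ref{rep}), $Z_n^r-Z_n=\int\chi(u)m(u)(\ell-\xi)(\dd u)$. Here $\chi(u)$ is the indicator that the path from $o$ to $u$ contains a cut at depth less than $r$, but none at a larger depth. It is predictable, and $\EE[\chi(u)]\le re^{r-|u|}$. For $A\ge1$, the integral over $\{m\le A\}$ thus has second moment at most $re^rA^2s_n^2$.

If $A>A_1$, the points of $\{m>A\}$ have depth less than $1$, so all their ancestors lie in $\{m>A/e\}$. The integral over $\{m>A\}$ therefore vanishes unless the latter set contains a cut. By Proposition \ref{P1}(iv), this has small probability when $A$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) Fix $r$. By Proposition \ref{P1}(i) and (iv), the last integral in $Z_n^r$ is bounded, and the part of $P_n^r$ coming from $\{m>1\}$ is tight. What remains is a compensated Poisson integral with jumps at most $1$, plus the independent centred terms $D(v)-m(v)$. By (\ref{iso}), its variance lies between $s_n^2-O(1)$ and $e^rs_n^2+O(1)$. Lindeberg's condition holds at the scale $s_n$, because $m(v)\le A_r$ and $\sum_{|v|=r}\EE[(D(v)-1)_+^2]$ is bounded. Hence every subsequential limit of $Z_n^r/s_n$ is centred Gaussian with variance in $[1,e^r]$. Lemma \ref{L4} concludes.

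(ii) We first check that $Y$ is well defined. By Fatou's lemma, $\int_Fe^{-|u|}(m\wedge1)^2\dd\ell<\infty$, and $F$ inherits Proposition \ref{P1}(iv) and the bounds $m\le A_r$. Over $\{m\le A\}$, the integral defining $Y$ is thus an $L^2$ stochastic integral minus a constant. For $A$ large enough there is almost surely no cut in or above $\{m>A\}$, and the integral over this set is then just its length. Set
\[
Y^r:=\sum_{v\in F,\ |v|=r}(M(v)-m(v))-\int_{u\in F,\ |u|\ge r}(m-1)_+\dd\ell,
\]
where the series converges in $L^2$. The proof of Lemma \ref{L4} applies to $F$, and the analogue of $P_n^r$ for $F$ tends to $0$ with $r$. Hence $Y^r\to Y$ in probability as $r\to0$.

Let $r$ range over a sequence decreasing to $0$ which avoids the depths of the branch points of $F$ and of the discontinuities of $m$. Pass to a subsequence along which $s_n^2$ converges and, for each such $r$, so do $\Lambda_{n,r}$ and $\int_{T_n}e^{-(|u|-r)_+}(m\wedge1)^2\dd\ell$. We find the limit of $(Z_n^r,\mathbf C_n^r)$ for a fixed $r$.

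The pair $(P_n^r,\Pi_{n,r})$ depends only on the cuts of depth less than $r$. Separate the atoms above and below a small threshold. The former converge, and the compensated sum of the latter is independent of them and approximately Gaussian. So this pair converges to $(I(\Pi_r)+\mathcal N',\Pi_r)$, where $\mathcal N'$ is an independent centred Gaussian variable.

Write $\sum_{|v|=r}(D(v)-m(v))=U_n+W_n$, where $U_n$ collects the points $v\in F_{j_n}^n$ and $j_n\to\infty$ slowly enough. By the proof of Lemma \ref{L3}, and in particular by (\ref{err}), $U_n$ converges to the series in $Y^r$. This convergence holds jointly with that of Lemma \ref{L3}, and the variances converge too. The last integral in $Z_n^r$ is carried by some $H_k^n$, so it converges to the one in $Y^r$.

In $W_n$, the largest value of $m(v)$ tends to $0$. Proposition \ref{P1}(ii) then gives Lindeberg's condition. Thus $W_n$ is asymptotically Gaussian, and omitting a bounded number of its terms changes it by a quantity that tends to $0$ in probability. Now $W_n$ is independent of $U_n$. Moreover, for each $i$, the clusters whose cut lies in $F_i^n\cap\{|u|\ge r\}$ depend on only boundedly many of the subtrees rooted at depth $r$. The limit of $W_n$ is therefore independent of $Y^r$ and of the fragments.

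Altogether, $Z_n^r$ converges jointly with $\mathbf C_n^r$ to $\sigma_r\mathcal N+I(\Pi_r)+Y^r$. Adding up the variances with (\ref{iso}), we get
\[
\sigma_r^2=\lim_n\int_{T_n}e^{-(|u|-r)_+}(m\wedge1)^2\dd\ell-\int(x\wedge1)^2\Lambda_r(\dd x)-\int_{u\in F,\ |u|\ge r}e^{r-|u|}(m\wedge1)^2\dd\ell .
\]
As $r\to0$, we have $\sigma_r\to\sigma$, and $I(\Pi_r)\to I(\Pi)$ and $Y^r\to Y$ in probability. The claim follows from Lemmas \ref{L1} and \ref{L4} and \cite[Theorem 3.2]{Bill}.
\end{proof}

\section{Proof of Proposition \ref{P1}}\label{sec4}

We first turn tightness into a bound on expectations.

\begin{lemma}\label{L5}
The sequence $(\mathbf C_n)$ is tight if and only if $\lambda(x)<\infty$ for all $x>0$ and $\lambda(x)\to0$ as $x\to\infty$.
\end{lemma}

\begin{proof}
Let $Q=\#\{i:C_i^{(n)}\ge x\}$. Tightness means that $Q$ is tight for each $x>0$, and that $\sup_n\PP(Q\ge1)\to0$ as $x\to\infty$. One implication is Markov's inequality.

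For the other, each cluster counted by $Q$ is certified by its open edges together with the removed edge above it. These sets of edges are disjoint for distinct clusters. Thus $\{Q\ge j+k\}$ implies that $\{Q\ge j\}$ and $\{Q\ge k\}$ occur disjointly. Reimer's inequality \cite{Reimer} states that, under a product measure, two events occur disjointly with probability at most the product of their probabilities. So $\PP(Q\ge j+k)\le\PP(Q\ge j)\PP(Q\ge k)$. It follows that $\EE[Q]\le2k$ if $\PP(Q\ge k)\le1/2$, and that $\EE[Q]\le\PP(Q\ge1)/(1-\PP(Q\ge1))$.
\end{proof}

Let $\Gamma_L(u)$ be the finite set of descendants of $u$ at distance exactly $L$. The next inequality says that a large cluster either contains a large piece far below its top, or needs two independent causes.

\begin{lemma}\label{L6}
For every tree, every point $u$ and all $x,L>0$,
\[
\PP(D(u)\ge x)\le e^{-L}\sum_{v\in\Gamma_L(u)}\PP(D(v)\ge x/2)+4e^{2L}\,\PP\big(D(u)\ge e^{-L}x/8\big)^2 .
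\]
\end{lemma}

\begin{proof}
Let $w$ be the total mass of the vertices $v\succeq u$ with $d(u,v)<L$, and let $W=w+\sum_{v\in\Gamma_L(u)}D(v)$. The terms $D(v)$ are independent of each other and of the cuts within distance $L$ below $u$. Given these terms, $D(u)$ is at most $W$ and has mean at least $e^{-L}W$. It is therefore at least $e^{-L}W/2$ with conditional probability at least $e^{-L}/2$. Hence
\begin{equation}\label{Wbound}
\PP(W\ge x/4)\le2e^L\,\PP\big(D(u)\ge e^{-L}x/8\big).
\end{equation}

Let $W'$ be obtained from $W$ by deleting the terms with $D(v)\ge x/2$. We claim that $\PP(W'\ge x)\le\PP(W\ge x/4)^2$. This is trivial if $w\ge x/4$. Otherwise, add the terms of $W'$ one at a time, starting with $w$, and stop when the sum first reaches $x/4$. It is then less than $3x/4$, so on $\{W'\ge x\}$ the remaining terms add up to at least $x/4$. They are independent of the past, which proves the claim.

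If $D(u)\ge x$, then either $W'\ge x$, or some $v\in\Gamma_L(u)$ has $u\lr v$ and $D(v)\ge x/2$. A union bound and (\ref{Wbound}) finish the proof.
\end{proof}

We will integrate this inequality using the identity
\begin{equation}\label{shift}
\int_{|u|\ge r}\sum_{v\in\Gamma_L(u)}f(v)\,\ell(\dd u)=\int_{|v|\ge r+L}f(v)\,\ell(\dd v).
\end{equation}

\begin{proof}[Proof of Proposition \ref{P1}]
The assertions about $\lambda$ are in Lemma \ref{L5}.

(i) Let $|u|\ge r$. The ancestor $u'$ of $u$ at distance $t\le r$ satisfies $\PP(D(u')\ge y)\ge e^{-t}\PP(D(u)\ge y)$. Integrating in $t$ gives $\PP(D(u)\ge y)\le\lambda(y)/(1-e^{-r})$. Put $g(x)=\int_{|u|\ge r}\PP(D(u)\ge x)\ell(\dd u)$ and $\kappa=8e^3$. Lemma \ref{L6} with $L=3$ and (\ref{shift}) yield
\[
g(x)\le e^{-3}g(x/2)+\frac{4e^6\lambda(x/\kappa)}{1-e^{-r}}\,g(x/\kappa).
\]
Choose $x_0\ge\kappa$ such that the fraction is at most $\kappa^{-3}/2$ for $x\ge x_0$. Since $8e^{-3}<1/2$, we obtain
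\[
x^3g(x)\le\tfrac12(x/2)^3g(x/2)+\tfrac12(x/\kappa)^3g(x/\kappa),\qquad x\ge x_0 .
\]
By induction over dyadic intervals, $x^3g(x)\le x_0^3\lambda(1)$ for all $x\ge1$. The first integral in (i) equals $\int_x^\infty2(y-x)g(y)\dd y$. It is thus bounded in $n$, and is $O(1/x)$ as $x\to\infty$.

The function $\varphi(y)=(y-x)_+^2$ is increasing and superadditive on $[0,\infty)$, so
\[
\EE[\varphi(D(u))]\ge e^{-L}\sum_{v\in\Gamma_L(u)}\EE[\varphi(D(v))].
\]
For $t\ge r$, we sum this over $|u|=t-L$ and average over $L\in(0,r/2)$ to get
\[
\sum_{|v|=t}\EE[\varphi(D(v))]\le\frac{2e^{r/2}}{r}\int_{|u|\ge r/2}\EE[\varphi(D(u))]\,\ell(\dd u).
\]
This proves the second bound.

(ii) Put $y=e^{-L}x/8$. If $m(u)<\eta$, then $\PP(D(u)\ge y)\le\eta/y$. Lemma \ref{L6} and (\ref{shift}) give
\[
\int_{m(u)<\eta}\PP(D(u)\ge x)\,\ell(\dd u)\le e^{-L}\lambda(x/2)+4e^{2L}\frac{\eta}{y}\lambda(y).
\]
Letting $\eta\to0$ and then $L\to\infty$ proves the first claim. By (i), $\sum_{|v|=t}\PP(D(v)\ge z)\le4K(r,z/2)/z^2$ for all $t\ge r$ and $z>0$. With this bound in place of $\lambda$, the same argument shows that $\sum_{|v|=r,\,m(v)<\eta}\PP(D(v)\ge x)\to0$. The second claim now follows from (i) and the inequality
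\[
(D-x)_+^2\le B^2\one_{\{D\ge x\}}+4(D-B/2)_+^2,
\]
with $B$ large.

(iii) Let $L\ge1$ and $\varepsilon>0$. By (\ref{super}), $\int_{v\succ u,\,d(u,v)\le L}e^{-d(u,v)}m(v)\ell(\dd v)\le Lm(u)$. So the points within distance $L$ of $u$ contribute at most $\eta Lm(u)$. By (\ref{iso}), all the points beyond distance $L$ contribute at most
\begin{equation}\label{far}
e^{-L}\sum_{v\in\Gamma_L(u)}\Var(D(v))\le e^{-L}\sum_{v\in\Gamma_L(u)}\Big(\varepsilon m(v)+4\EE[(D(v)-\varepsilon/2)_+^2]\Big)\le\varepsilon m(u)+4e^{-L}K(1,\varepsilon/2).
\end{equation}
Take $\varepsilon$ small, then $L$ large, and then $\eta$ small.

(iv) Within distance $1$ below $u$ we have $m(v)\le e\,m(u)$. Together with (\ref{far}) for $L=\varepsilon=1$, this gives $\Var(D(u))\le e\,m(u)^2+m(u)+4K(1,1/2)$. By the Paley--Zygmund inequality, there is a constant $c_0>0$ such that $\PP(D(u)\ge m(u)/2)\ge c_0(m(u)\wedge1)^2$. Hence $\ell\{m\ge x\}\le\lambda(x/2)/(c_0(x\wedge1)^2)$.
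\end{proof}

\section{Proof of Theorem \ref{T3}}\label{sec5}

Suppose that $(\mathbf C_n)$ is tight and that (a) and (b) hold. By (a), each $H_k^n$ is eventually empty, so $F$ is empty. By (a) and (b), $\Lambda_r=\Lambda$ for every $r$. The limits in Theorems \ref{T1} and \ref{T2} are thus the same along all subsequences. This proves sufficiency and the last assertion.

If the graph height is $O(1/|\ln p_n|)$, then all depths are at most some constant $h$, and $D(u)\le e^hm(u)$. Hence $\lambda_n(x)\le\ell\{m\ge e^{-h}x\}$, and (b) implies tightness by Lemma \ref{L5}.

Conversely, suppose that $\mathbf C_n$ converges to a Poisson process with intensity $\Lambda$. Then it is tight. Consider any subsequence and any forest $(F,m)$ constructed from it in Section \ref{secfar}. Let $Q$ be the number of fragments of size at least $x$. Both the limit count and the count of $\Pi$ are Poisson variables, and $\Pi$ is independent of $Q$. So $Q$ has variance equal to its mean, that is, $\EE[Q(Q-1)]=\EE[Q]^2$.

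For $u\prec v$, let $M^v(u)$ be the value of $M(u)$ when a cut is added at $v$. By (\ref{rep}),
\[
M(u)=M^v(u)+\one_{\{u\lr v\}}M(v),
\]
and $M(v)$ is independent of the pair $(M^v(u),\one_{\{u\lr v\}})$. For incomparable $u$ and $v$, the variables $M(u)$ and $M(v)$ are independent. The Mecke formula for pairs of cuts then gives
\begin{align*}
\EE[Q]^2-\EE[Q(Q-1)]&=2\iint_{u\prec v}\PP(M(v)\ge x)\,\PP\big(M^v(u)<x\le M(u)\big)\,\ell(\dd u)\ell(\dd v)\\
&\ge2\iint_{u\prec v}\PP(M(v)\ge x)^2\Big(e^{-d(u,v)}-\frac{m(u)-e^{-d(u,v)}m(v)}{x}\Big)_+\ell(\dd u)\ell(\dd v),
\end{align*}
where we applied Markov's inequality to $M^v(u)$. For almost every $v$, the last factor tends to $1$ as $u\to v$. Since the left-hand side vanishes, $\PP(M(v)\ge x)=0$ for almost every $v$. As $x$ is arbitrary, $m=0$ almost everywhere on $F$.

But $m>0$ on the line of any mark, by (\ref{super}). So there are no marks along any subsequence, which is (a). Consequently every subsequential limit of the image of $\ell$ under $m$ is the intensity of the limiting Poisson process, which is (b). \qed

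\section{Proof of Theorem \ref{T4}}\label{sec6}

Put $a_n=n/\ln n$. Let $S(v)$ be the number of units in the subtree rooted at $v$, where a unit is a vertex or a ball according to the case. For balls we take $\alpha=1$. Given $n_v$, this subtree is a split tree with $n_v$ balls. By (\ref{holm}), $\EE[S(v)^2\mid n_v]\le Cn_v^2$, where $C$ denotes a constant that may change from line to line. In this section, \emph{generation} refers to the graph distance from the root.

We use two results of \cite{BH}, neither of which needs the additional hypothesis on $\EE[N^{(n)}]$. First, for every $c>0$, the proportion of balls in the root cluster tends to $e^{-c/\mu}$ in probability \cite[Theorem 1]{BH}. Second, by \cite[Proposition 1]{BH},
\begin{equation}\label{count}
\frac{\#\{v:n_v\ge xa_n\}}{\ln n}\xrightarrow{\,\PP\,}\frac1{\mu x},\qquad x>0.
\end{equation}

\begin{lemma}\label{L7}
Let $\rho=b\EE[V_1^2]<1$. For all $h\ge0$ and $x\ge1$,
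\[
\EE\sum_{v\text{ in generation }h}n_v(n_v-1)\le\rho^hn^2,\qquad \EE\sum_vn_v^2\one_{\{n_v\le x\}}\le Cnx,\qquad \EE[\#\{v:n_v\ge x\}]\le\frac{Cn}x .
\]
\end{lemma}

\begin{proof}
Let $v$ be an internal vertex and $k=n_v-s_0-bs_1$. Given $n_v$, the sum of $n_w(n_w-1)$ over the children $w$ of $v$ has mean $bs_1(s_1-1)+2s_1k+\rho k(k-1)$. Since $\rho\ge1/b$, this is at most $\rho n_v(n_v-1)$. The first bound follows by induction.

Vertices with one ball are leaves, so summing over the generations gives $\EE\sum_vn_v^2\le Cn^2$. Apply this to the maximal subtrees with at most $x$ balls. They are disjoint and hold at most $n$ balls in total, which gives the second bound. The third follows by summing the second over dyadic ranges.
\end{proof}

\begin{lemma}\label{L8}
Let $k\to\infty$ and $1-p\sim c/\ln k$. In a split tree with $k$ balls, the conditional expectation given the tree of the number of units in the root cluster, divided by $k$, converges in $L^1$ to $\alpha e^{-c/\mu}$.
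\end{lemma}

\begin{proof}
This conditional expectation is the sum over the units of $p$ raised to their generation. Put $h_\pm=\lfloor(1\pm\varepsilon)\mu^{-1}\ln k\rfloor$. By (\ref{holm}), it suffices to show that the expected number of units outside generations $h_-,\dots,h_+$ is $o(k)$, for every small $\varepsilon>0$.

Consider the generation of a uniformly chosen ball, divided by $\ln k$. By the first result of \cite{BH} quoted above, its Laplace transform tends to $c\mapsto e^{-c/\mu}$. So it tends to $1/\mu$ in probability, which settles the case of balls.

For vertices, let $f(j)=\EE[N^{(j)}]\le Cj$. The expected number of vertices in generations $h$ and beyond is $\EE\sum_vf(n_v)$, the sum being over generation $h$. For $h=h_+$ this is $o(k)$, by the case of balls. For $h=h_-$, fix $J$, and choose $L$ such that a split tree with fewer than $J$ balls has height at most $L$ with probability at least $1/2$. The expected number of balls in subtrees rooted in generation $h_-$ that have fewer than $J$ balls is at most twice the expected number of balls in generations up to $h_-+L$. This is $o(k)$. Hence
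\[
\EE\sum_vf(n_v)\ge(k-o(k))\inf_{j\ge J}f(j)/j .
\]
Letting $J\to\infty$ and comparing with $f(k)\sim\alpha k$, we find that the expected number of vertices before generation $h_-$ is $o(k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
We condition on $T_n$ and check the hypotheses of Theorem \ref{T3} in probability. Each edge has length $\ell_n\sim c/\ln n$. For $u$ on the edge above a vertex $v$, we have $p_nm(v)\le m(u)\le m(v)$ and $D(u)\le S(v)/a_n$.

By Lemma \ref{L7}, the sum of $S(v)^2$ over the vertices with $n_v\ge2$ and depth at least $r$ has mean $O(\rho^{r/\ell_n}n^2)=o(a_n^2)$. This gives condition (a).

Fix $\delta>0$, and call $v$ large if $n_v\ge\delta a_n$. The expected number of large vertices is $O(\ln n)$, and they satisfy $\ln n_v\sim\ln n$. By (\ref{holm}) and Lemma \ref{L8}, all of them except an expected number $o(\ln n)$ satisfy
\[
S(v)=(\alpha+o(1))n_v,\qquad m(v)=(\alpha e^{-c/\mu}+o(1))\,n_v/a_n .
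\]
For the remaining vertices, Lemma \ref{L7} gives
\[
\ell_n\,\EE\sum_v\big(S(v)/a_n\big)^2\one_{\{n_v<\delta a_n\}}\le C\delta .
\]
Let $\Lambda(\dd x)=c\alpha\mu^{-1}e^{-c/\mu}x^{-2}\dd x$. Combining these facts with (\ref{count}) and letting $\delta\to0$, we obtain, in probability,
\[
\ell\{m\ge x\}\to\Lambda([x,\infty)),\qquad s_n^2\to\int(x\wedge1)^2\Lambda(\dd x),\qquad \ell_n\#\{v:S(v)\ge xa_n\}\to\frac{c\alpha}{\mu x}.
\]
In the second limit we used (a) to replace $e^{-|u|}$ by $1$. The quantity in the third limit bounds $\lambda_n(x)$, and so gives tightness by Lemma \ref{L5}.

Every subsequence has a further subsequence along which these convergences and (a) hold almost surely, for all rational $r,x>0$. Theorem \ref{T3} then applies conditionally on the trees, with $\sigma=0$, and gives the joint convergence.

Finally, by (\ref{iso}) and Lemma \ref{L7}, the conditional variance of $G_n$ has mean at most $\ell_na_n^{-2}\EE\sum_vS(v)^2=O(\ln n)$. Together with Lemma \ref{L8}, this shows that $G_n/\ln n\to\alpha e^{-c/\mu}$ in probability.
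\end{proof}

\end{document}
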